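\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\mathop{\rm Op}\nolimits}
\newcommand{\head}[1]{\vspace{5mm}\noindent #1\par\nopagebreak\vspace{3mm}\noindent}

\begin{document}

\begin{center}{\Large\bf When Moyal soliton equations\\ have a continuum limit}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\begin{center}{\large Abstract}\par\bigskip
\begin{minipage}{12cm}\small
We determine when the solutions of lattice equations built from the reduced
Moyal algebra converge uniformly as the parameter $\kappa$ tends to zero. For
real potentials of any degree and every polynomial flow, the limit exists for
all smooth data near a given datum if and only if the potential has real simple
critical points and its coefficients obey an explicit sign rule. The error is
then $O(\kappa^2)$. Otherwise the limit fails for generic data, even when the
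continuous equation is strictly hyperbolic. For Hermitian potentials that reach
beyond nearest neighbours it always fails generically.
\end{minipage}\end{center}

\newpage
A zero-curvature equation remains meaningful when its commutator is replaced
by the Moyal bracket \cite{Str}. Koikawa \cite{Koi} expanded the potentials of
such an equation in powers of $e^p$ and obtained the Toda, Bogomolny and
Kac--van Moerbeke (KM) lattices, with the Moyal parameter $\kappa$ as spacing.
Letting $\kappa\to0$ in the bracket gave their continuous versions. This is a
limit of equations. It is known in the same formal sense for expansions of any
length, which give the bigraded Toda hierarchy \cite{Car,TT,BS}. The limit
theorems for solutions that we know of concern nearest-neighbour potentials.
They cover the KM and Toda lattices before wave breaking \cite{GL,BGPU}, and
the Toda lattice after breaking for certain profiles \cite{DM} and for random
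data of small density \cite{AN}. In this letter we treat expansions of every
length and give a necessary and sufficient condition for the uniform limit of
solutions. Hyperbolicity of the continuous equation turns out not to suffice.
Short lattice waves impose a further rule on the signs of the coefficients.

We begin with the algebra, in the conventions of \cite{Koi}. Put $z=e^p$. The
star product and the bracket are
\begin{equation}
fz^j\star gz^k=f(x+k\kappa)\,g(x-j\kappa)\,z^{j+k},\qquad
\{F_1,F_2\}=\frac{F_1\star F_2-F_2\star F_1}{\kappa}.
\label{star}
\end{equation}
Fix integers $n,m\ge1$ and a nonconstant real polynomial $P$, and put $N=n+m$.
When the potentials $A_1=L$ and $A_0=B$ depend only on $t$, $x$ and $p$, the
zero-curvature equation reads
\begin{equation}
\partial_tL=\{L,B\}.
\label{lax}
\end{equation}
We take real coefficients and
\begin{equation}
L=\sum_{j=-m}^{n}u_j(t,x)z^j,\quad u_n=1,\qquad B=P_\star(L)_{\ge0}.
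\label{pot}
\end{equation}
Here $P_\star$ is formed with star powers, and the subscript keeps the
nonnegative powers of $z$. Since $\{L,B\}=-\{L,P_\star(L)_{<0}\}$, the equation
closes on the state $u=(u_{-m},\dots,u_{n-1})\in\mathbb R^N$. It has the form
\begin{equation}
\partial_tu=V_\kappa(u)=\kappa^{-1}\Phi\big((u(x+k\kappa))_k\big),
\label{sys}
\end{equation}
where $\Phi$ is a polynomial in finitely many shifts. It does not depend on
$\kappa$, and it vanishes when its arguments coincide. The formal limit is
\begin{equation}
\partial_tL=2\,(L_x\,zB_z-zL_z\,B_x),\qquad B=P(L)_{\ge0},
\label{cont}
\end{equation}
with ordinary products. Changing the sign of $\kappa$ reverses the star
product, so $V_\kappa$ is even in $\kappa$. Hence $V_\kappa(u)$ differs from
the right side of (\ref{cont}) by $O(\kappa^2)$ for smooth $u$.

Let $x\in\mathbb R/2\pi\mathbb Z$ and $\kappa=\pi/K$ with $K$ a positive
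integer. The values of $u_j$ at the sites $x\in j\kappa+2\kappa\mathbb Z$ obey
a closed system, the periodic chain of length $K$. Let $u^\kappa$ be the
solution with a smooth initial datum $v(x)$ independent of $\kappa$. We say
that {\it the limit exists for $v$} if, on some interval $[0,T]$ with $T>0$,
the chain solutions exist for large $K$ and converge to a continuous function,
uniformly in time and over the sites.

Define $s_j(\theta)=\sin j\theta/\sin\theta$, a polynomial in $\cos\theta$, and
\begin{equation}
G_\theta(z)=\sum_{j=-m}^{n}u_j\,s_j(\theta)\,z^{j+m}.
\end{equation}
We regard $G_\theta$ as a binary form of degree $N$, so that $\infty$ counts as
a real zero when the top coefficient vanishes. Note that $G_0=z^{m+1}L'(z)$.
Let $S$ be the open set of states such that
\begin{itemize}
\item[(a)] $G_0$ has $N$ distinct real zeros;
\item[(b)] $u_{j-1}u_{j+1}>0$ whenever $-m<j<n$ and $|j|\ge2$.
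\end{itemize}
For nonzero coefficients, (b) says that each of the sequences $u_1,\dots,u_n$
and $u_{-1},\dots,u_{-m}$ has constant or alternating signs. The set $S$ does
not depend on $P$. We prove the following.

\medskip\noindent
(A) {\it $G_\theta$ has $N$ distinct real zeros for every $\theta$ if and only
if $u\in S$. The states for which some $G_\theta\not\equiv0$ has a non-real
zero are dense in the complement of $S$.}

\medskip\noindent
(B) {\it If $v$ takes its values in $S$, then (\ref{cont}) has a smooth
solution $u$ with datum $v$ for a short time. Let $[0,T]$ be any interval on
which $u$ is smooth and stays in $S$. For every $l\ge1$ and all small $\kappa$,
$u^\kappa$ exists on $[0,T]$ and $\|u^\kappa-u\|_{H^l}\le C_l\kappa^2$ there.}

\medskip\noindent
(C) {\it The data that have a value outside $S$ and for which the limit exists
form a meagre subset of $C^\infty$.}

\medskip\noindent
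By Baire's theorem, (B) and (C) give the criterion: {\it the limit exists for
all data in a $C^\infty$ neighbourhood of $v$ if and only if $v(x)\in S$ for
every $x$.}

The potentials that correspond to $su(K)$ are Hermitian rather than monic.
For these we take
\begin{equation}
L=\sum_{|j|\le n}u_jz^j,\quad u_{-j}=\bar u_j,\qquad
B=P_\star(L)_{<0}-P_\star(L)_{>0}.
\label{herm}
\end{equation}
The Toda pair of \cite{Koi} is the real case with $n=1$ and $P(L)=L$.

\medskip\noindent
(D) {\it For (\ref{herm}) with $n\ge2$, the limit exists only for a meagre set
of smooth data. On the other hand, (B) holds for real data in (\ref{herm}),
with $S$ replaced by the condition that $u_n\ne0$ and $L/u_n\in S$.}

\medskip
Two of our tools are old. That linear stability and consistency imply
convergence to a smooth solution is Strang's principle \cite{Stra}, and we use
the calculus of difference operators of \cite{LN}. The passage from linear to
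nonlinear instability follows the scheme of \cite{GS,Gre}. The new points are
the classification (A) and its control of all the flows at once. The zeros of
$G_\theta$ give pairs of points of equal modulus at which $L$ takes equal
values. Such pairs also define the curves that govern the spectra of banded
Toeplitz matrices \cite{DK}. The reality of those curves is studied in
\cite{SS}, and in \cite{Man} for totally positive symbols.

We first explain why $G_\theta$ appears. For a Laurent polynomial
$F=\sum f_kz^k$ with constant coefficients put
\[
F^\theta(z)=\sum f_k\sin(k\theta)z^k
=\frac{F(ze^{i\theta})-F(ze^{-i\theta})}{2i}.
\]
Then $z^mL^\theta=\sin\theta\,G_\theta$. By (\ref{star}),
$\{e^{i\xi x}w(z),F\}=2i\kappa^{-1}e^{i\xi x}wF^\theta$ with $\theta=\kappa\xi$.
A perturbation $e^{i\xi x}w(z)$ of a constant state therefore obeys, to first
order,
\begin{equation}
\partial_tw=i\kappa^{-1}Mw,\qquad Mw=2\,(B^\theta w-L^\theta\beta),
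\label{lin}
\end{equation}
where $e^{i\xi x}\beta$ is the variation of $B$. Explicitly
$\beta=(\Pi w)_{\ge0}$, where $\Pi$ is the divided difference of $P$ at
$L(ze^{i\theta})$ and $L(ze^{-i\theta})$. Hence
$M=\sin\theta\,\widetilde M(u,\cos\theta)$ with $\widetilde M$ a real polynomial
matrix. If $\Phi_k(u)$ is the derivative of $\Phi$ in its $k$th argument at the
constant state, then $iM=\sum_k\Phi_k(u)e^{ik\theta}$. Consequently
$\sum_k\Phi_k=0$, and (\ref{cont}) is $u_t=\widetilde M(u,1)u_x$. From
(\ref{lin}) we read off the basic identity
\begin{equation}
(Mw)(\zeta)=2B^\theta(\zeta)\,w(\zeta)
\qquad\mbox{if } G_\theta(\zeta)=0,\ \zeta\ne0,\infty .
\label{eig}
\end{equation}
Evaluation at a zero of $G_\theta$ is thus a left eigenvector for every flow.

\medskip
We now prove (A). Two elementary facts are needed.

(F1) If a real binary form has distinct real zeros and an interior coefficient
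vanishes, then the two neighbouring coefficients have opposite signs. Indeed,
by Rolle's theorem both partial derivatives again have distinct real zeros.
Repeated differentiation leaves a quadratic form whose coefficients are
positive multiples of the three in question, and its discriminant is positive.

(F2) Let a real polynomial depend smoothly on $\epsilon$ and have only real
zeros for all small $|\epsilon|$. Then its $\epsilon$-derivative vanishes at
any multiple zero $z_0$ for $\epsilon=0$. Otherwise the nearby zeros would
satisfy $(z-z_0)^r\sim c\epsilon$ with $r\ge2$ and $c\neq0$, and they would not
all be real for one sign of $\epsilon$.

We also use $s_{j-1}+s_{j+1}=2\cos\theta\,s_j$ and $s_{\pm1}=\pm1$. These show
that no two consecutive $s_j$ vanish, and that $s_j=0$ implies
$s_{j-1}s_{j+1}<0$.

Suppose that every $G_\theta$ has distinct real zeros. The value $\theta=0$
gives (a). At $\theta=\pi/|j|$ with $|j|\ge2$ we have $s_j=0$, so (F1) gives (b).

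For the converse let $\mathcal H$ be the set of states that satisfy (a) and
$u_{-m}\ne0$. Let $\mathcal H_0\subset\mathcal H$ consist of those for which
every $G_\theta$ has only real zeros. On $\mathcal H$, (F1) applied to $G_0$ at
$j=0$ gives $u_1u_{-1}>0$. So no $G_\theta$ vanishes identically, and
$\mathcal H_0$ is closed in $\mathcal H$.

We claim that on $\mathcal H_0$ all zeros are simple. For $\theta=0,\pi$ this
is (a), since $G_\pi(z)=\pm G_0(-z)$. Let $0<\theta<\pi$ and let $\zeta$ be a
multiple zero. We apply (F2) to $z^mL^\theta$ with $\theta$ as parameter. If
$\zeta\ne0,\infty$, then both
\[
\zeta\,\partial_zL^\theta(\zeta)={\rm Im}\,(zL')(\zeta e^{i\theta}),\qquad
\partial_\theta L^\theta(\zeta)={\rm Re}\,(zL')(\zeta e^{i\theta})
\]
vanish. This makes $\zeta e^{i\theta}$ a non-real zero of $G_0$, contrary to
(a). If $\zeta=0$, then $u_{-m}\sin m\theta$ vanishes together with its
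derivative, which is impossible. At $\zeta=\infty$ the same argument, in the
variable $1/z$, applies to $\sin n\theta$. The claim follows. Simple real zeros
persist under perturbation and $[0,\pi]$ is compact, so $\mathcal H_0$ is also
open. It is therefore a union of components of $\mathcal H$.

Now let $u\in\mathcal H$ satisfy (b), and consider the path
\begin{equation}
u_j(q)=q^{j^2-n^2}u_j,\qquad 0<q\le1.
\label{path}
\end{equation}
A theorem of Laguerre states that if $\sum g_kz^k$ has only real zeros, then so
has $\sum q^{k^2}g_kz^k$ for $0<q\le1$; see \cite{CC}. This map is linear and
invertible, so it preserves the interior of the set of real-rooted polynomials
of degree $N$. That interior consists of the polynomials with distinct real
zeros. The passage from $k^2$ to $j^2=(k-m)^2$ only rescales $z$ and the
polynomial. The path thus stays in $\mathcal H$, and it suffices to show that
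$u(q)\in\mathcal H_0$ for small $q$.

Observe that $u_j\ne0$ for all $j\ne0$. For $j=\pm1,n,-m$ this is already
known, and for the other $j$ a zero would contradict (b) by (F1). Put
$g_j=u_js_j(\theta)$, fix $\theta_0$, and let $J$ be the set of $j$ with
$g_j(\theta_0)\neq0$. No two consecutive indices are missing from $J$. If an
interior index $j$ is missing, then $j\ne\pm1$, and $g_{j-1}g_{j+1}<0$ by (b)
or by $u_1u_{-1}>0$. On the circle $|z|=q^{-2j}$ the $k$th term of
\[
h(z)=\sum_kq^{k^2}g_kz^k
\]
has modulus $|g_k|\,q^{(k-j)^2-j^2}$. For $j\in J$, $\theta$ near $\theta_0$
and $q$ small, the $j$th term dominates the sum of the others. By Rouch\'e's
theorem $z^mh$ has exactly $j+m$ zeros inside this circle. The circles with
$j\in J$ cut the sphere into regions. A region contains at most one zero, which
is real by conjugation, unless it is an annulus between indices $j-1$ and
$j+1$. Such an annulus contains two zeros. There $h$ changes sign on both real
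half-axes because $g_{j-1}g_{j+1}<0$, so both zeros are real. Compactness in
$\theta_0$ gives $u(q)\in\mathcal H_0$ for small $q$, and hence
$u\in\mathcal H_0$.

It remains to consider $u\in S$ with $u_{-m}=0$. Condition (b) excludes
$m\ge3$, and (a) excludes $m=1$. For $m=2$, $G_\theta$ is $z$ times the form
belonging to the degrees $(n,1)$. By the case just proved, that form has
distinct real zeros, and its value at $0$ is $-u_{-1}\ne0$. This completes the
first part of (A).

For the second part, suppose that no state near $u$ has a non-real zero.
Varying $u_{-m}$ adds a constant to $G_0$, so (F2) gives (a) at $u$. The nearby
states with $u_{-m}\ne0$ then lie in $\mathcal H_0$ and satisfy (b). Each
product $u_{j-1}u_{j+1}$ in (b) is therefore nonnegative on a neighbourhood of
$u$. It would change sign there if one of its factors vanished at $u$. Hence
$u\in S$, and (A) is proved.

\medskip
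We turn to (B). For $u\in S$, represent the zeros of $G_\theta$ by unit vectors
in $\mathbb R^2$. Let $\ell_i(w)$ be the value of the binary form $z^mw$, of
degree $N-1$, at the $i$th vector, and put
\begin{equation}
Q(u,\theta)=\sum_{i=1}^N\ell_i^{\,T}\ell_i .
\label{Q}
\end{equation}
This matrix does not depend on the order or the signs of the vectors. By (A) it
is smooth in $(u,\theta)$ and positive definite. By (\ref{eig}), $QM$ is
symmetric when $\sin n\theta\sin m\theta\ne0$ and $u_{-m}\neq0$, and by
continuity $Q\widetilde M$ is symmetric everywhere. At $\theta=0$ this says
that (\ref{cont}) is symmetrizable hyperbolic, so it has a local smooth
solution \cite{Kat}.

Let $u(t,x)$ be a smooth solution with values in $S$ on $[0,T]$. For a smooth
matrix function $a=\sum a_k(x)e^{ik\theta}$ define
$\Op(a)f(x)=\sum a_k(x)f(x+k\kappa)$. The $a_k$ decay rapidly with their
derivatives, and $a_k(x+k'\kappa)-a_k(x)$ is of order $\kappa|k'|$. So $\Op(a)$
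is bounded on $L^2$, and in operator norm
\begin{equation}
\Op(a)\Op(a')=\Op(aa')+O(\kappa),\qquad \Op(a)^*=\Op(a^*)+O(\kappa).
\label{calc}
\end{equation}
Put $\eta=u^\kappa-u$. Since $H^l$ is an algebra, Taylor's formula in
(\ref{sys}) gives, as long as $\|\eta\|_{H^l}\le1$,
\begin{equation}
\partial_t\eta=\kappa^{-1}\Op(iM)\eta+\rho,\qquad
\|\rho\|_{H^l}\le C\big(\|\eta\|_{H^l}+\kappa^{-1}\|\eta\|_{H^l}^2+\kappa^2\big),
\end{equation}
with $M$ evaluated at $u(t,x)$. Because $\sum\Phi_k=0$, we have
\[
\kappa^{-1}\Op(iM)\eta=\sum_k\Phi_k(u(t,x))\,\frac{\eta(x+k\kappa)-\eta(x)}{\kappa}.
\]
The commutator of this operator with $\partial_x^r$ is therefore bounded from
$H^r$ to $L^2$, uniformly in $\kappa$. Let $R=Q^{1/2}$ and
\[
\mathcal E^2=\sum_{r\le l}\|\Op(R)\,\partial_x^r\eta\|_{L^2}^2 .
\]
By (\ref{calc}), $\mathcal E$ is equivalent to $\|\eta\|_{H^l}$ for small
$\kappa$. Also $\Op(R)\Op(iM)=\Op(iRMR^{-1})\Op(R)+O(\kappa)$. The matrix
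$RMR^{-1}$ is real symmetric, so $\Op(iRMR^{-1})$ is skew-adjoint up to
$O(\kappa)$. It follows that
\[
\dot{\mathcal E}\le C(\mathcal E+\kappa^{-1}\mathcal E^2+\kappa^2),\qquad
\mathcal E(0)=0.
\]
While $\mathcal E\le\kappa$, Gronwall's inequality gives
$\mathcal E\le C'\kappa^2$. For small $\kappa$ this bound therefore holds on all
of $[0,T]$. It also keeps in existence the solution of (\ref{sys}), which is an
ordinary differential equation in $H^l$. This proves (B).

\medskip
The proof of (C) starts from the growth rate
\[
\sigma(u)=\max_\theta\ \max\{{\rm Re}\,\mu:\ \mu\mbox{ an eigenvalue of }iM(u,\theta)\},
\]
which is continuous in $u$. We show that $\sigma>0$ on a dense subset of the
complement of $S$.

Let $D(u)$ be the discriminant of the characteristic polynomial of
$\widetilde M(u,1)$. We first check that $D\not\equiv0$. Complex states are
parametrized by $u_0$ and the zeros $\zeta_1,\dots,\zeta_N$ of $G_0$. The only
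constraint is $e_n(\zeta)=0$, where $e_n$ is the elementary symmetric
polynomial. This hypersurface is irreducible. Indeed, two factors of $e_n$
would involve disjoint sets of variables, and every monomial of $e_n$ would
contain the same number of variables from the first set, which is impossible
for $n<N$. When the $\zeta_i$ are distinct and nonzero, (\ref{eig}) shows that
the eigenvalues of $\widetilde M(u,1)$ are $\nu_i=2\zeta_iB'(\zeta_i)$. If
$D\equiv0$, irreducibility forces two of the $\nu_i$ to agree identically, and
permutation symmetry then forces all of them to agree. But take
$L=z^n+u_0+z^{-m}$. The coefficient of $u_0^{\deg P-1}$ in $\nu_i$ is a fixed
nonzero multiple of $\zeta_i^n$, and the $\zeta_i$ are all the $N$th roots of
$m/n$. Their $n$th powers are not all equal, since $0<n<N$. So $D\not\equiv0$.

Having a non-real zero is an open condition. By (A), the states for which some
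$G_\theta$ has one, $u_{-m}D(u)\ne0$, and $G_0$ has simple zeros are thus dense
in the complement of $S$. Take such a state. For all but finitely many
$\theta\in[0,\pi]$, the zeros of $G_\theta$ are distinct, finite and nonzero,
and the eigenvalues $2B^\theta(\zeta_i)$ of $M$ are distinct. A non-real zero
persists on an interval of $\theta$. It and its conjugate give eigenvalues that
are conjugate and distinct, hence non-real. So $\sigma(u)>0$.

The next statement holds for every system of the form (\ref{sys}). For a datum
$v$ write $\sigma_v=\max_x\sigma(v(x))$.

\medskip\noindent
(E) {\it Suppose that $\sigma_{v_*}>0$. There are $\delta>0$ and a
neighbourhood $\mathcal N$ of $v_*$ with the following property. For each
$v\in\mathcal N$, each $r\ge1$ and all small $\kappa$, some perturbation of $v$
of size $O(\kappa)$ in $C^{r-1}$ gives a solution that differs from its datum
by more than $\delta$, at a site of the chain, at a time
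$O(\kappa\log(1/\kappa))$.}

\medskip
Put $\sigma_*=\sigma_{v_*}$. Choose a compact neighbourhood $\Omega$ of the
range of $v_*$ on which $\sigma<\frac54\sigma_*$. Let $\mathcal N$ consist of
the data with values in the interior of $\Omega$ and with
$\sigma_v>\frac78\sigma_*$. Fix $v\in\mathcal N$ and $r$. We use the time
$\tau=t/\kappa$, restricted to $\tau=O(\log(1/\kappa))$, and $|\cdot|$ denotes
the maximum norm over $x$ and over components.

Since $\Phi$ vanishes on constants, $V_\kappa(f)$ is a polynomial in the shifts
of $f$ and in the quotients $(f(x+k\kappa)-f(x))/\kappa$. All $t$-derivatives at
$t=0$ of the solution with datum $v$ are therefore bounded in every $C^l$,
uniformly in $\kappa$. Its Taylor polynomial $\hat u$ of degree $2r+1$ in $t$
satisfies
\begin{equation}
|\hat u-v|=O(\kappa\log(1/\kappa)),\qquad
|\partial_\tau\hat u-\Phi(\hat u)|=O(\kappa^{2r+1}).
\label{taylor}
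\end{equation}

Let $U(\tau,\tau')$ be the propagator of the equation linearized about
$\hat u$. Suppose that a compact set $\Omega'$ contains the range of $v$, and
that $\gamma>\max_{\Omega'}\sigma$. We claim that for small $\kappa$
\begin{equation}
|U(\tau,\tau')f|\le C(\Omega',\gamma)\,e^{\gamma(\tau-\tau')}|f| .
\label{prop}
\end{equation}
At a constant state in $\Omega'$ the propagator is convolution with the Fourier
coefficients of $e^{i\tau M}$. Choose $\gamma'$ between $\max_{\Omega'}\sigma$
and $\gamma$. Write $e^{i\tau M}$ as a resolvent integral over a fixed contour
in ${\rm Re}\,\mu\le\gamma'$, and differentiate twice in $\theta$. This bounds
the $\ell^1$ norm of the coefficients by $C'e^{\gamma'\tau}$. Fix $\tau_1$ with
$C'e^{\gamma'\tau_1}\le\frac12e^{\gamma\tau_1}$. On an interval of length
$\tau_1$ the Dyson series for $U$ converges uniformly in $\kappa$, and each of
its terms involves finitely many shifts. By (\ref{taylor}), the row of $U$ at
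$x$ thus differs in $\ell^1$ by $o(1)$, uniformly in $x$ and $\tau'$, from the
row for the constant state $v(x)$. So $U(\tau'+\tau_1,\tau')$ has norm at most
$e^{\gamma\tau_1}$ for small $\kappa$. Iteration gives (\ref{prop}).

Choose $x_0$, $\theta_0$ and $w$ with $iM(v(x_0),\theta_0)w=\mu w$,
${\rm Re}\,\mu=\sigma_v$ and $|w|=1$. Let $\chi$ be a smooth cutoff with
$0\le\chi\le1$ that equals $1$ near $0$. For $|\alpha|=1$ put
\[
\varphi={\rm Re}\Big[\alpha\,\kappa^re^{\mu\tau}\,
\chi\Big(\frac{x-x_0}{\sqrt\kappa}\Big)\,e^{i\theta_0(x-x_0)/\kappa}\,w\Big],
\qquad a(\tau)=\kappa^re^{\sigma_v\tau}.
\]
Then $|\varphi|\le a$, and $\varphi(0)=O(\kappa)$ in $C^{r-1}$. Also $\varphi$
solves the equation linearized about $\hat u$ up to an error
$O(\sqrt\kappa\,a)$. Write the solution with datum $v+\varphi(0)$ as
$\hat u+\varphi+\eta$, so that $\eta(0)=0$. As long as $|\eta|\le a\le\frac12$,
the function $\eta$ solves the linearized equation with three sources. They are
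bounded by
\[
C_\Omega\,a^2,\qquad O(\kappa^{2r+1}),\qquad O(\sqrt\kappa\,a),
\]
where $C_\Omega$ depends only on $\Omega$.

We apply Duhamel's formula. For the first two sources we use (\ref{prop}) with
$\Omega'=\Omega$ and $\gamma=\frac32\sigma_*$, noting that
$2\sigma_v-\gamma>\frac14\sigma_*$. For the third we take $\Omega'$ equal to the
range of $v$ and $\gamma=\sigma_v(1+\frac1{4r})$, noting that
$e^{(\gamma-\sigma_v)\tau}\le\kappa^{-1/4}$. The result is
\[
|\eta|\le C_*a^2+O(\kappa)\,a^2+O(\kappa^{1/4})\,a ,
\]
where $C_*$ depends only on $\Omega$ and $\sigma_*$. Put
$\delta=\min(\frac18,\frac1{16C_*})$. For small $\kappa$ the solution then
exists, with $|\eta|\le a/2$, up to the time $\tau_\kappa$ at which $a=4\delta$.
This time is $O(\log(1/\kappa))$ and does not depend on $\alpha$. Take a
component $j$ with $|w_j|=1$ and a site of $u_j$ nearest to $x_0$. Choose
$\alpha$ so that $\varphi_j=4\delta$ at that site at time $\tau_\kappa$. There
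the solution differs from $\hat u$ by at least $2\delta$, while $\hat u$ differs
from the datum by $o(1)$. This proves (E).

To deduce (C), let $Y_h$, for a positive integer $h$, be the set of data in
$\mathcal N$ whose chain solutions exist on $[0,1/h]$ and stay within $\delta$
of the datum for every $K\ge h$. By continuous dependence at fixed $K$, the set
$Y_h$ is closed in $\mathcal N$. Every $C^\infty$ neighbourhood contains the
smooth elements of a $C^{r-1}$ ball for some $r$, so by (E) the set $Y_h$ has
no interior. If the limit exists for $v\in\mathcal N$, then $v$ lies in some
$Y_h$, because the limit is continuous at $t=0$. Countably many neighbourhoods
$\mathcal N$ cover the open set $\{\sigma_v>0\}$, so the limit exists only on a
meagre part of that set. Finally, any datum with a value outside $S$ can be
moved into $\{\sigma_v>0\}$ by adding an arbitrarily small constant. The data
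with such a value and with $\sigma_v=0$ therefore form a closed set without
interior. This proves (C).

\medskip
For (D), note that $fz^j\mapsto\bar fz^{-j}$ reverses star products, and that
it fixes $L$ and changes the sign of $B$ in (\ref{herm}). The equation
therefore preserves (\ref{herm}) and has the form (\ref{sys}) in
$\mathbb R^{2n+1}$. Its complexified linearization is given by (\ref{lin}) on
all Laurent polynomials $w$ with degrees between $-n$ and $n$, and (\ref{eig})
still holds with $m=n$. The reality conditions give
\[
L^\theta(1/\bar\zeta)=-\overline{L^\theta(\zeta)},\qquad
B^\theta(1/\bar\zeta)=\overline{B^\theta(\zeta)} .
\]
At a zero of $L^\theta$ we have $P(L)^\theta=0$, so
$B^\theta=-2\,(P(L)_{\ge0})^\theta$ there. At $\theta=0$, the discriminant of
the $2n$ numbers $B^\theta(\zeta_i)/\sin\theta$ is a rational function of the
coefficients. It is not identically zero, because for $u_n=1$ it is a constant
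multiple of $D$. Hermitian states are Zariski dense among complex ones. On an
open dense set of Hermitian states we thus have $u_1u_n\ne0$, and the numbers
$B^\theta(\zeta_i)$ are distinct for all but finitely many $\theta\in[0,\pi]$.

Now let $n\ge2$. The form $G_{\pi/n}$ vanishes at $z=0$, but not identically.
For nearby $\theta$ there is therefore a zero $\zeta$ with $0<|\zeta|<1$. The
zeros $\zeta$ and $1/\bar\zeta$ give values of $B^\theta$ that are conjugate and
distinct, so $\sigma>0$. The data with $\sigma_v>0$ are thus dense among all
Hermitian data, and (E) gives the first assertion of (D) as before.

For real data, $w$ ranges over the Laurent polynomials with $w(1/z)=w(z)$. We
form (\ref{Q}) from the values of $z^nw$ at the $2n$ zeros of $G_\theta$, which
are real and distinct by (A). If all these values vanish, then $w$ is a
multiple of $z^{-n}G_\theta$. The latter is odd under $z\mapsto1/z$, so $w=0$.
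Hence $Q$ is positive definite, and the proof of (B) applies unchanged. This
proves (D).

We apply these results to the three equations of \cite{Koi} and to one more.
We write $\Delta f=(f(x+\kappa)-f(x-\kappa))/\kappa$.

\head{(i) Toda lattice equation}
For $L=z+b+cz^{-1}$ and $P(L)=L$, equation (\ref{lax}) is
\begin{equation}
b_t=\Delta c,\qquad c_t=c\,\Delta b .
\label{toda}
\end{equation}
With $c=a^2/4$ and a constant rescaling of time, this is the flow of the Toda
pair in \cite{Koi}. Here $G_\theta=z^2-c$, so $S=\{c>0\}$. Statement (B)
recovers the known convergence to $(\log c)_{tt}=4c_{xx}$ before breaking, and
gives it for all the higher flows.

\head{(ii) Bogomolny equation}
For $c=-e^\rho$ and $t=r$, (\ref{toda}) becomes $\rho_{rr}=-\Delta^2e^\rho$,
the equation of spherically symmetric monopoles \cite{WB}. (The second-order
equations of (i) and (ii) are printed in \cite{Koi} with their signs
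interchanged. Ours follow from (\ref{star}).) The zeros of $G_\theta$ are now
imaginary and $\sigma=2\sqrt{|c|}$. By (C), the Cauchy problem in $r$ has no
uniform continuum limit for generic smooth data. This says nothing against a
limit of the boundary value problem.

\head{(iii) KM equation}
The flow $P(L)=L^2$ preserves $b=0$, and it reduces there to
\begin{equation}
c_t=\frac{c}{\kappa}\big[c(x+2\kappa)-c(x-2\kappa)\big].
\end{equation}
For $c>0$, (B) gives convergence to $c_t=4cc_x$ with error $O(\kappa^2)$ on
every closed interval before the breaking time. The symmetry
$(c,t)\mapsto(-c,-t)$ gives convergence for $c<0$ as well. These data have
values outside $S$, so the meagre set in (C) contains more than the constants.

\head{(iv) A hyperbolic equation that is not a continuum limit}
Take $n=1$, $m=3$ and $P(L)=L$. This gives the four-field lattice of
\cite{Kup,BM},
\begin{equation}
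\partial_tu_{-k}=\Delta u_{-k-1}
+\frac{u_{-k}}{\kappa}\big[u_0(x+k\kappa)-u_0(x-k\kappa)\big],
\qquad 0\le k\le3,
\end{equation}
with $u_{-4}=0$. Here
\[
G_\theta=z^4-u_{-1}z^2-2u_{-2}\cos\theta\;z-u_{-3}(4\cos^2\theta-1),
\]
and (b) reads $u_{-1}u_{-3}>0$. At $(u_{-1},u_{-2},u_{-3})=(5,0,-4/3)$ we find
$G_0=(z^2-1)(z^2-4)$. The continuous equation is strictly hyperbolic there,
with speeds $\pm2$ and $\pm4$, and it has a smooth local solution for every
nearby smooth datum. But $G_{\pi/2}=z^4-5z^2-4/3$ has two imaginary zeros. For
generic data near this constant, the lattice solutions converge uniformly on no
time interval.

The same happens for every flow as soon as $\max(n,m)\ge3$. Take any nonzero
coefficients with $u_1u_{-1}>0$ that violate (b), and apply (\ref{path}) with
small $q$. The Rouch\'e argument at $\theta=0$ gives (a), and a small
perturbation gives $D\ne0$. For $n,m\le2$ condition (b) is empty.

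\vspace{5mm}
We have replaced the formal limit $\kappa\to0$ of the Moyal formulation by a
criterion for solutions, valid for real monic potentials of all degrees and for
all polynomial flows. Condition (a) concerns long waves and can be seen in the
Poisson bracket. Condition (b) comes from the wave numbers $\theta=\pi/j$, at
which the $j$th Moyal structure constant vanishes, and is lost in the formal
limit. For Hermitian potentials the wave number $\pi/n$ rules out a generic
limit beyond nearest neighbours. Our results concern uniform convergence. They
do not describe weak limits after an instability or after breaking, and they
leave open the real data in (\ref{herm}) with $L/u_n\notin S$.

\end{document}
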